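\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Sp{\mathrm{Sp}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Mod{\mathrm{Mod}}
\def\T{\mathcal{I}}
\def\HH{\mathrm{H}}
\def\Disp{\mathrm{Disp}}
\def\supp{\mathrm{supp}}
\def\loc{\mathrm{loc}}
\def\fu{\mathfrak{u}}

\title{Subgroup distortion above and below the Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finitely generated term of the Johnson filtration is exactly exponentially distorted in the mapping class group, and at most polynomially distorted in the Torelli group. The exponential lower bound holds for every finitely generated subgroup that contains a noncentral normal subgroup and fixes a nonzero homology class. With a matching upper bound, this determines the distortion of all the homologically specified subgroups $\T^W$ of Broaddus, Farb and Putman, and answers one of their questions. The fixed class is needed: in large genus the stabilizer of a Lagrangian, which contains the Torelli group and has infinite index, is at most polynomially distorted.
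\end{abstract}

\section{Introduction}

Suppose that a short product of Dehn twists is known to lie in a given subgroup of the mapping class group. How many generators of that subgroup does it take to write it? We study this question for subgroups defined by their action on the homology of the surface, or on the nilpotent quotients of its fundamental group.

Throughout, $\Sigma=\Sigma_{g,b}$ is a compact oriented surface of genus $g\ge3$ with $b\in\{0,1\}$ boundary components, $\Mod=\Mod_{g,b}$ is its mapping class group, and $H=\HH_1(\Sigma;\Z)$. The \emph{Torelli group} $\T$ is the kernel of the representation $\pi:\Mod\to\Sp(2g,\Z)$ on $H$. Write $\gamma_k$ for the $k$th term of the lower central series. The $k$th term $\T(k)$ of the \emph{Johnson filtration} is the kernel of the action of $\Mod$ on $\pi_1(\Sigma)/\gamma_{k+1}\pi_1(\Sigma)$, an outer action if $b=0$. Thus $\T(1)=\T$, the group $\T(2)$ is the \emph{Johnson kernel}, and $\gamma_k\T<\T(k)$.

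\paragraph{Distortion and earlier work.}
For finitely generated groups $K<\Gamma$ with word lengths $|\cdot|_K$ and $|\cdot|_\Gamma$, the \emph{distortion} of $K$ in $\Gamma$ is
$$\delta(n)=\max\{\,|h|_K : h\in K,\ |h|_\Gamma\le n\,\}.$$
It is \emph{at least} (resp.\ \emph{at most}) \emph{exponential} if there is a $C>1$ with $\delta(n)\ge C^n$ (resp.\ $\delta(n)\le C^n$) for all large $n$, and \emph{exactly exponential} if both hold.

Broaddus, Farb and Putman \cite{BFP} showed that the distortion of $\T$ in $\Mod$ lies between exponential and doubly exponential. They also showed that a quadratic Dehn function for $\Sp(2g,\Z)$ would make it exactly exponential, as conjectured in \cite{Farb}. That Dehn function was obtained by Cohen \cite{Cohen} for $g\ge5$ and by Leuzinger and Young \cite{LY} for $g\ge3$, so the case of $\T$ itself is settled. Kuno and Omori \cite{KO} extended the lower bound to surfaces with more boundary components. Hamenst\"adt and Hensel \cite{HH} proved that the handlebody group is exactly exponentially distorted. For a general infinite normal subgroup of infinite index, Tran \cite{Tran} bounded the distortion below by the divergence of the ambient group, which for $\Mod$ is quadratic.

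The question now makes sense deeper in the filtration. Extending work of Ershov and He \cite{EH}, Church, Ershov and Putman \cite{CEP} proved that $\gamma_k\T$ and $\T(k)$ are finitely generated for $k=2$, $g\ge4$, and for $k\ge3$, $g\ge2k-1$.

\paragraph{Statement of results.}
Our first theorem applies to these groups whenever their distortion is defined.

\begin{theorem}[Distortion of the Johnson filtration]\label{thm:johnson}
Let $N$ be a finitely generated normal subgroup of $\Mod$ with $\gamma_k\T<N<\T$ for some $k$. Then every subgroup $M$ with $N<M<\T$ is exactly exponentially distorted in $\Mod$ and at most polynomially distorted in $\T$.

In particular this holds for $\T(k)$ whenever it is finitely generated. In that case the distortion of $\T(k)$ in $\T$ grows at least like $n^{2k-1}$.
\end{theorem}

Inclusions need not be proper here, and we do not use any information about a generating set of $N$. The lower bound in $\Mod$ is a case of the following.

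\begin{theorem}[A general lower bound]\label{thm:lower}
Let $K<\Mod$ be a finitely generated subgroup that contains a noncentral normal subgroup of $\Mod$. Suppose that a finite index subgroup of $K$ fixes a nonzero element of $H$. Then $K$ is at least exponentially distorted in $\Mod$. In particular, this holds for every finitely generated noncentral normal subgroup of $\Mod$ contained in $\T$.
\end{theorem}

We turn to groups containing $\T$. For a subgroup $W<H$, put
$$\T^W=\{f\in\Mod : f_*(x)-x\in W\text{ for all }x\in H\}.$$
These groups were introduced and shown to be finitely generated in \cite{BFP}. Exponential lower bounds were obtained there under a partial hyperbolicity hypothesis on a quotient of $\HH_3(H/W;\Z)$. We remove that hypothesis and supply the upper bound.

\begin{theorem}[Distortion of homologically specified subgroups]\label{thm:W}
If $W$ has infinite index in $H$, then $\T^W$ is exactly exponentially distorted in $\Mod$. Otherwise $\T^W$ has finite index in $\Mod$.
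\end{theorem}

For example, the preimage of the standard $\Sp(2g-2,\Z)<\Sp(2g,\Z)$ is exactly exponentially distorted. This is the case $g=h+1$ asked about in the introduction of \cite{BFP}. The same is true, for all $g\ge3$, of the group fixing a Lagrangian pointwise. (A \emph{Lagrangian} is an isotropic direct summand of $H$ of rank $g$.)

These results suggest that every finitely generated subgroup of infinite index containing $\T$ should be at least exponentially distorted. This is false.

\begin{theorem}[Distortion of the stabilizer of a Lagrangian]\label{thm:lagrangian}
Let $g\ge138$ and let $A<H$ be a Lagrangian. Then $\{f\in\Mod: f_*(A)=A\}$ is at most polynomially distorted in $\Mod$.
\end{theorem}

This group is generated by $\T$ and a handlebody group, each of which is exponentially distorted. We have not optimized the number $138$, but some restriction on the genus is necessary; see Remark~\ref{rem:three}.

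\paragraph{The main ideas.}
As in \cite{BFP}, our lower bounds come from conjugating a fixed element by powers of a mapping class $f$ that acts hyperbolically on $H$. We replace the Johnson homomorphism by the displacements of fixed points in the universal abelian cover, which are nontrivial on every noncentral normal subgroup.

The same $f$ gives the upper bound in Theorem~\ref{thm:johnson}. An element of length $n$ in $\T/N$ has length $O(\log n)$ in $(\T/N)\rtimes_f\Z$. We choose these shortcuts continuously, and deduce that $N$ is at most exponentially distorted in $\T\rtimes_f\Z$. The logarithm and the exponential combine to a polynomial bound inside $\T$.

For Theorem~\ref{thm:lagrangian}, consider a subsurface $Y$ whose homology meets $A$ trivially. Up to finite index, a mapping class of $Y$ can be corrected outside $Y$ so as to preserve $A$. The correction does not change how it conjugates the Torelli group of $Y$. So the shortcuts that distort this Torelli group are already available in the stabilizer of $A$. Most of the work lies in reducing to such subsurfaces.

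\paragraph{Some questions.}
By the Margulis normal subgroup theorem, the image of a normal subgroup of $\Mod$ in $\Sp(2g,\Z)$ is finite or of finite index. Theorem~\ref{thm:lower} covers the first case. We do not settle the second.

\begin{question}
Is every finitely generated noncentral normal subgroup of infinite index in $\Mod$ at least exponentially distorted?
\end{question}

We also do not know the degrees of the polynomials in Theorems~\ref{thm:johnson} and~\ref{thm:lagrangian}, or whether Theorem~\ref{thm:lagrangian} holds for all $g\ge4$.

\section{Methods for bounding distortion}

The letter $C$ denotes constants that may change from line to line. Generating sets are finite and symmetric. For a matrix $p$, let $\|p\|$ be $2$ plus the largest absolute value of an entry.

\subsection{Known results and a rewriting lemma}

We will use the following theorems.
\begin{enumerate}
\item[(F1)] The group $\T$ is finitely generated, and $\HH_1(\T;\R)$ is a $\Mod$-equivariant quotient of $\wedge^3H\otimes\R$ (Johnson \cite{J1,J3}).
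\item[(F2)] For $d\ge3$ the Dehn function of $\Sp(2d,\Z)$ is quadratic \cite[Theorem 1.1]{LY}. Consequently $\T$ is at most exponentially distorted in $\Mod$ \cite[Remark 3.1]{BFP}.
\item[(F3)] A matrix $p$ in $\Sp(2d,\Z)$ with $d\ge2$, or in $\SL(d,\Z)$ with $d\ge3$, has word length $O(\log\|p\|)$ (Lubotzky, Mozes and Raghunathan \cite{LMR}).
\end{enumerate}

\begin{lemma}[Rewriting]\label{lem:rewrite}
Let $N\lhd E$ be finitely generated groups, with $N$ at most exponentially distorted in $E$. Let $h=s_1\cdots s_m\in N$ be a word in the generators of $E$, and suppose that the image of each prefix has length at most $r$ in $E/N$. Then $|h|_N\le mC^{r+1}$.
\end{lemma}

\begin{proof}
Choose $y_i\in E$ of length at most $r$ with the same image as $s_1\cdots s_i$, taking $y_0=y_m=1$. Then $h=\prod_i y_{i-1}s_iy_i^{-1}$. Each factor lies in $N$ and has length at most $2r+1$ in $E$.
\end{proof}

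\subsection{Lower bounds via fixed points}

Displacement in an abelian cover is a classical tool in surface dynamics; see Fried \cite{Fried}. Franks and Handel \cite{FH} used displacement in covers to study distortion in groups of diffeomorphisms.

Let $\widehat\Sigma\to\Sigma$ be the universal abelian cover, with deck group $H$. Let $F$ be a homeomorphism representing $h\in\T$, and let $\widehat F$ be a lift. It commutes with $H$, so each fixed point $p$ of $F$ has a \emph{displacement} $v(p)\in H$, defined by $\widehat F(\widehat p)=v(p)\cdot\widehat p$ for any lift $\widehat p$. The displacement is constant on Nielsen classes. Define
$$\Disp(h)=\{v(p)-v(p') : p,p'\text{ lie in Nielsen classes of nonzero index}\}.$$
This does not depend on the lift. By homotopy invariance of the fixed point index it does not depend on $F$ either, even if homotopies are allowed to move the boundary. Clearly
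\begin{equation}\label{eq:equiv}
\Disp(xhx^{-1})=x_*\Disp(h)\qquad\text{for all }x\in\Mod.
\end{equation}

\begin{lemma}\label{lem:osc}
Let $K<\Mod$ be finitely generated and fix a homomorphism $\phi:H\to\R$. Then $|\phi(v)|\le C|h|_K$ for all $h\in K\cap\T$ and $v\in\Disp(h)$.
\end{lemma}

\begin{proof}
Choose a continuous $\eta:\widehat\Sigma\to\R$ with $\eta(v\cdot y)=\eta(y)+\phi(v)$. If a homeomorphism $F$ preserves $\phi$, then $\eta\circ\widehat F-\eta$ descends to $\Sigma$. Its oscillation, the maximum minus the minimum, is independent of the lift and is subadditive under composition. Composing fixed representatives of the generators of $K$, we obtain a representative of $h$ with oscillation at most $C|h|_K$. At a fixed point $p$ the function takes the value $\phi(v(p))$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:nonzero}
Every noncentral normal subgroup $N$ of $\Mod$ contains an element $h\in\T$ such that $\Disp(h)$ contains a nonzero vector.
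\end{lemma}

\begin{proof}
Every noncentral normal subgroup contains a pseudo-Anosov element \cite{Ivanov}; for $b=1$ we mean this modulo the boundary twist. The commutator of such an element with the twist about a nonperipheral essential separating curve is noncentral. So $N\cap\T$ is noncentral, and it too contains a pseudo-Anosov element $s$. We represent $s$ by a pseudo-Anosov homeomorphism.

Let $\Sigma'\to\Sigma$ be a connected double cover with deck involution $\iota$. Since $s\in\T$, it lifts to a pseudo-Anosov homeomorphism $s'$ of $\Sigma'$. Take a small foliated rectangle $B\subset\Sigma'$ away from the singularities and the boundary. For large $m$ the rectangle $(s')^m(B)$ is long and thin. Since the unstable foliation is minimal, it then runs fully across both $B$ and $\iota B$. Hence there are $y,y'\in B$ with $(s')^m(y)=y$ and $(s')^m(y')=\iota y'$.

The images of $y$ and $y'$ are fixed points of $s^m$. Their displacements are different, since they differ modulo the index two subgroup of $H$ that defines $\Sigma'$. An interior fixed point of a pseudo-Anosov homeomorphism forms a Nielsen class by itself and has nonzero index \cite{JG}. So we can take $h=s^m$.
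\end{proof}

Fix a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $H$. Let $f_0\in\Mod$ act on each $\langle a_i,b_i\rangle$ by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Its eigenvalues on $H$ are $\lambda^{\pm1}$, with $\lambda>1$ irrational.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Using the intersection form, we find a nonzero $\phi:H\to\R$ whose stabilizer in $K$ has finite index. This stabilizer contains $K\cap\T$. By Lemma~\ref{lem:nonzero}, it contains all conjugates of some $h\in\T$ with a nonzero $v\in\Disp(h)$. Passing to finite index does not affect distortion, so we may assume that $K$ fixes $\phi$.

Since $v$ is integral, its component $v^+$ in the $\lambda$-eigenspace of $f_0$ is nonzero. The action of $\Sp(2g,\Z)$ on $H\otimes\R$ is irreducible, so $\phi(y_*v^+)\ne0$ for some $y\in\Mod$. Put $x_n=yf_0^n$. Then $x_nhx_n^{-1}$ has length $O(n)$ in $\Mod$, while \eqref{eq:equiv} and Lemma~\ref{lem:osc} give
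$$C\,|x_nhx_n^{-1}|_K\ge|\phi((x_n)_*v)|=\lambda^n|\phi(y_*v^+)|+o(1).\qedhere$$
\end{proof}

\subsection{Upper bounds via hyperbolic automorphisms}

\begin{proposition}[Criterion for polynomial distortion]\label{prop:poly}
Let $N\lhd\Gamma$ be finitely generated groups with $U=\Gamma/N$ nilpotent. Suppose that $f$ is an automorphism of $\Gamma$ with $f(N)=N$ that has no eigenvalue of modulus $1$ on $\HH_1(U;\R)$. Then every subgroup $M$ with $N<M<\Gamma$ is finitely generated and at most polynomially distorted in $\Gamma$.
\end{proposition}

The shortcuts in Step~2 below are those that distort the exponential radical of a solvable Lie group \cite{Osin2}. Step~3 combines the standard bound on area in terms of filling length \cite{Gromov,GR} with the estimate for conjugates of relators in \cite{AO,BFP}.

\begin{proof}
It is enough to treat $M=N$. Indeed, $M/N$ is finitely generated and at most polynomially distorted in the nilpotent group $U$ \cite{Osin1}. So an element of $M$ of length $n$ in $\Gamma$ is the product of a word of polynomial length in $M$ and an element of $N$ of polynomial length in $\Gamma$. Replacing $N$ by the preimage of the finite torsion subgroup of $U$, we may also assume that $U$ is torsion-free.

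Put $E=\Gamma\rtimes_f\Z$ and $Q=E/N=U\rtimes_f\Z$. Let $U_\R$ be the real Malcev completion of $U$, with Lie algebra $\fu$. The group $Q$ acts freely, properly and cocompactly on $X=U_\R\times\R$: the subgroup $U$ acts by left translation, and the generator of $\Z$ acts by $(u,\tau)\mapsto(f(u),\tau+1)$. Choose an invariant metric $\mu_\tau+d\tau^2$, with each $\mu_\tau$ left-invariant on $U_\R$. Put $o=(1,0)$. The orbit map $q\mapsto qo$ is a quasi-isometry. For $u\in U_\R$ put $\|u\|=2+|\log u|_{\mu_0}$.

Let $\fu^+$ and $\fu^-$ be the sums of the generalized eigenspaces of $f$ for eigenvalues of modulus $>1$ and $<1$. By hypothesis they span $\fu/[\fu,\fu]$. There is an $\epsilon>0$ with
\begin{equation}\label{eq:contract}
|\xi|_{\mu_{\pm\tau}}\le Ce^{-\epsilon\tau}|\xi|_{\mu_0}\qquad\text{for }\xi\in\fu^\pm\text{ and }\tau\ge0.
\end{equation}

\emph{Step 1. There are $\xi_1,\dots,\xi_\ell\in\fu^+\cup\fu^-$ and continuous functions $t_j:U_\R\to\R$ with}
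$$u=\exp(t_1(u)\xi_1)\cdots\exp(t_\ell(u)\xi_\ell),\qquad t_j(1)=0,\qquad|t_j(u)|\le\|u\|^C.$$
We induct on the nilpotency class $c$. Take such a formula for $U_\R/\gamma_cU_\R$ and lift its vectors to $\fu^\pm$. The error lies in $\gamma_cU_\R$. It is continuous in $u$, trivial at $u=1$, and polynomially bounded by the Baker--Campbell--Hausdorff formula. The space $\gamma_c\fu$ has a basis of iterated brackets $\zeta$ of vectors $\eta_1,\dots,\eta_c\in\fu^+\cup\fu^-$. For such a bracket, $\exp(t\zeta)$ is the iterated group commutator of
$$\exp(\mathrm{sign}(t)|t|^{1/c}\eta_1),\ \exp(|t|^{1/c}\eta_2),\ \dots,\ \exp(|t|^{1/c}\eta_c).$$
Expanding the error in this basis completes the induction.

\medskip
\emph{Step 2. There are paths $\Psi_x:[0,1]\to X$ from $o$ to $x$, depending continuously on $x=(u,\tau)$, such that $\Psi_o$ is constant and $\Psi_x$ is $O(\log\|u\|+|\tau|)$-Lipschitz.}

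For $\xi\in\fu^\pm$, join $(v,0)$ to $(v\exp(t\xi),0)$ by three segments. Move in the $\R$-factor to height $\pm\epsilon^{-1}\log(1+|t|)$, follow $s\mapsto v\exp(s\xi)$ at that height, and return to height $0$. By \eqref{eq:contract} the middle segment has length at most $C|\xi|_{\mu_0}$. Concatenate these paths for the $\ell$ factors of Step~1, and finish with the segment from $(u,0)$ to $(u,\tau)$. Running the $3\ell+1$ segments at constant speed on fixed subintervals gives $\Psi_x$.

Since $\|u\|$ is bounded by a polynomial in the $\mu_0$-distance from $1$ to $u$, we have two consequences.
\begin{enumerate}
\item[(a)] An element of length $m$ in $U$ has length $O(\log(m+2))$ in $Q$.
\item[(b)] If $d(o,x)\le r$, then $\Psi_x$ is $O(r+1)$-Lipschitz.
\end{enumerate}
For (b), note that a shortest path from $o$ to $x$ stays in $|\tau|\le r$, so its projection to $U_\R$ has $\mu_0$-length at most $C^{r+1}$.

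\medskip
\emph{Step 3. The group $N$ is at most exponentially distorted in $E$.}

Let $h=s_1\cdots s_n\in N$ be a word in the generators of $E$, and let $q_i\in Q$ be the image of $s_1\cdots s_i$. Fix a large constant $B$, independent of $h$. Let $\mathcal G_i$ be the graph whose vertices are the $(n+1)$-tuples of elements of $E$ of length at most $B$ whose product maps to $q_i$. Two tuples are adjacent if they agree outside two consecutive entries.

This graph has at most $C^n$ vertices. The products of adjacent vertices differ by an element $zrz^{-1}$, where $|z|_E\le B(n+1)$ and $r\in N$ has $|r|_E\le4B$. Conjugation by a generator of $E$ multiplies lengths in $N$ by at most a constant, so $|zrz^{-1}|_N\le C^n$. Therefore the products of any two vertices in the same component of $\mathcal G_i$ differ by an element of length at most $C^{2n}$ in $N$.

Join $q_{i-1}o$ to $q_io$ by a path of bounded length. For $x$ on this path and $0\le j\le n$, choose $p_j(x)\in Q$ so that $p_j(x)o$ is an orbit point closest to $\Psi_x(j/n)$. Then $p_0(x)=1$. Put $p_{n+1}(x)=q_i$. By (b), the elements $p_{j-1}(x)^{-1}p_j(x)$ have bounded length. Shortest lifts of them form a vertex $v(x)$ of $\mathcal G_i$, and we make the choices so that its first $n$ entries depend only on $x$. If $x'$ is close enough to $x$, then $p_j(x')$ is at bounded distance from $p_j(x)$ for all $j$. For $B$ large, changing one $p_j$ at a time connects $v(x)$ to $v(x')$. So all the $v(x)$ lie in one component.

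Let $y_i$ be the product of the first $n$ entries of $v(q_io)$. It maps to $q_i$, and $y_0=y_n=1$ because $\Psi_o$ is constant. We have shown that $y_{i-1}s_i$ and $y_i$ are the products of two vertices in the same component of $\mathcal G_i$. Hence $h=\prod_iy_{i-1}s_iy_i^{-1}$ has length at most $nC^{2n}$ in $N$.

\medskip
Finally, let $h\in N$ have length $m$ in $\Gamma$. By (a) and Step~3, Lemma~\ref{lem:rewrite} applies to $N\lhd E$ with $r=O(\log(m+2))$. So $|h|_N$ is bounded by a polynomial in $m$.
\end{proof}

\section{Distortion of the Johnson filtration}

\begin{proof}[Proof of Theorem~\ref{thm:johnson}]
The eigenvalues of $f_0$ on $\wedge^3H\otimes\R$ are $\lambda^{\pm1}$ and $\lambda^{\pm3}$. By (F1), conjugation by $f_0$ satisfies the hypothesis of Proposition~\ref{prop:poly} for $N\lhd\T$. So $M$ is at most polynomially distorted in $\T$, and by (F2) it is at most exponentially distorted in $\Mod$. Since $\T$ contains a nonabelian free group, $N$ is noncentral. Theorem~\ref{thm:lower} gives the exponential lower bound.

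It remains to bound from below the distortion of $\T(k)$ in $\T$. We may assume $k\ge2$. Put $m=2k-1$. Write $\Sigma$ as the connected sum of $\Sigma_{g-1,b}$ and a torus. Collapsing the connecting circle and killing one generator in each handle maps $\pi_1(\Sigma)$ onto a free group $F=\langle x_1,\dots,x_{g-1},z\rangle$, where $z$ comes from the torus. For $i=1,2$, dragging the torus around a loop in $\Sigma_{g-1,b}$ gives an element $P_i\in\T$ that induces on $F$ the automorphism $z\mapsto x_izx_i^{-1}$ fixing all the $x_j$. Consider the commutator of weight $m$
$$c_n=[P_1^n,[P_1^n,\dots,[P_1^n,P_2^n]\dots]]\in\gamma_m\T<\T(k).$$
It has length $O(n)$ in $\T$, and it equals $c_1^{n^m}$ modulo $\gamma_{m+1}\T<\T(2k)$.

We claim that $c_1$ has infinite order modulo $\T(2k)$. It fixes the $x_j$ and conjugates $z$ by a word $w$ in $x_1,x_2$ lying in $\gamma_mF\setminus\gamma_{m+1}F$. In the free nilpotent group $F/\gamma_{m+2}F$, an element commuting with $x_1$ and $x_2$ is central. So if $c_1^j$ acts on this group by an inner automorphism, it acts trivially. Then $[w^j,z]\in\gamma_{m+2}F$, which forces $j=0$. This proves the claim.

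Since $[\T(k),\T(k)]<\T(2k)$, the quotient $\T(k)/\T(2k)$ is a finitely generated abelian group. The image of $c_n$ in it has length at least $n^m/C$. Hence $|c_n|_{\T(k)}\ge n^{2k-1}/C$.
\end{proof}

\section{Distortion of homologically specified subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Let $\overline W=H\cap(W\otimes\Q)$, and let $\Lambda<\Sp(2g,\Z)$ be the group acting trivially on $H/\overline W$. Choose $\ell\ge1$ with $\ell\overline W<W$. Then $\pi(\T^W)$ lies in $\Lambda$ and contains its level $\ell$ subgroup. So $\T^W$ has finite index in $\pi^{-1}(\Lambda)$. This settles the case where $W$ has finite index. Otherwise $\T^W$ fixes the nonzero subgroup $W^\perp$ pointwise, and Theorem~\ref{thm:lower} gives the lower bound.

For the upper bound, let $W_0$ be a complement in $W\otimes\Q$ to the radical of the intersection form, and put $2d=\dim W_0$. The group $\Lambda$ consists of the integer points of a semidirect product, defined over $\Q$, of a unipotent group with $\Sp(W_0)$. By \cite{BHC} it has a finite index subgroup $\Lambda'=\Lambda_u\rtimes\Lambda_s$, where $\Lambda_u$ is unipotent and $\Lambda_s<\Sp(W_0)$ is commensurable with $\Sp(2d,\Z)$.

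We claim that each $p\in\Lambda'$ is a word of length at most $\|p\|^C$ in the generators of $\Lambda'$, all of whose prefixes have norm at most $\|p\|^C$. The two components of $p$ have norms polynomial in $\|p\|$, so we can treat the factors separately. In $\Lambda_u$, word length and norm are bounded by polynomials in one another. For $\Sp(2d,\Z)$ the claim follows from (F3) if $d\ge2$, and from the Euclidean algorithm if $d=1$. It passes to commensurable groups, since Schreier rewriting changes each prefix by one of finitely many coset representatives.

Now let $h\in K=\pi^{-1}(\Lambda')$ have length $n$ in $\Mod$. Then $\|\pi(h)\|\le C^n$. Lift the word given by the claim to a word $h'$ in generators of $K$. Then $h(h')^{-1}\in\T$ is a word of exponential length in $\Mod$ whose prefixes have matrices of at most exponential norm. By (F3) these matrices have length $O(n)$ in $\Sp(2g,\Z)$. By (F2) and Lemma~\ref{lem:rewrite}, $h(h')^{-1}$ has at most exponential length in $\T$. So $|h|_K\le C^n$. Since $K$ is commensurable with $\T^W$, we are done.
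\end{proof}

\section{Distortion of the stabilizer of a Lagrangian}

In this section we prove Theorem~\ref{thm:lagrangian}. We may assume $b=1$, since a word in $\Mod_{g,0}$ lifts to a word in $\Mod_{g,1}$ of the same length and with the same action on $H$. All Lagrangians are equivalent, so we take $A=\langle a_1,\dots,a_g\rangle$. Write $G=\Mod_{g,1}$, let $P<\Sp(2g,\Z)$ be the stabilizer of $A$, and put $K=\pi^{-1}(P)$. The group $P$ is the semidirect product of the integral symmetric matrices with $\GL(g,\Z)$, so $K$ is finitely generated by (F1).

A \emph{subsurface} $Y$ will always be connected with one boundary component. We regard its mapping class group $\Mod(Y)$ and Torelli group $\T(Y)$ as subgroups of $G$. Its homology $H_Y$ is a unimodular symplectic summand of $H$, and every such summand arises in this way. We let $\Sp(H_Y)$ act trivially on $H_Y^\perp$.

View $\Sigma$ as a disc with $g$ handles attached at the vertices of a convex polygon, the $i$th handle carrying $a_i$ and $b_i$. For $J\subset\{1,\dots,g\}$, let $Y_J$ be a small neighborhood of the convex hull of the vertices in $J$, with their handles attached. Its homology is $H_J=\langle a_i,b_i:i\in J\rangle$. Put $G_J=\Mod(Y_J)$ and $K_J=K\cap G_J$. These groups increase with $J$. If $J$ and $J'$ lie in disjoint arcs of the polygon, then $G_J$ and $G_{J'}$ commute. This system of subsurfaces comes from \cite{CP}, and its commutation properties were exploited in \cite{EH,CEP}. We need one more known result.
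\begin{enumerate}
\item[(F4)] The group $\T$ is generated by the subgroups $\T(Y_J)$ with $|J|=3$ (Church and Putman \cite[\S4]{CP}, building on \cite{Putman}).
\end{enumerate}

\subsection{Subsurfaces of small genus}

For finitely generated subgroups $L,L'<G$, write $L\preceq L'$ if every $h\in L\cap\T$ lies in $L'$, with $|h|_{L'}$ bounded by a polynomial in $|h|_L$. This relation is transitive. Call a subsurface $Y$ \emph{transverse} if $H_Y\cap A=0$.

The first lemma uses the argument that bounds the distortion of a Mihailova fiber product by a Dehn function \cite{OS}.

\begin{lemma}\label{lem:mirror}
Let $Y$ be a subsurface of genus at least $3$, and let $L<G$ be a finitely generated group containing $\T$. Suppose that the elements of $L$ preserving $H_Y$ induce a finite index subgroup of $\Sp(H_Y)$. Then $\Mod(Y)\preceq L$. In particular, $\Mod(Y)\preceq K$ if $Y$ is transverse.
\end{lemma}

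\begin{proof}
Let $M<\Mod(Y)$ be the preimage of that finite index subgroup. For each generator $s$ of $M$, choose $s'$ supported outside $Y$ with $ss'\in L$. This is possible because $L$ contains $\T$ and every element of $\Sp(H_Y^\perp)$ is realized outside $Y$.

Let $h\in\T(Y)$ have length $n$ in $\Mod(Y)$, and hence length $O(n)$ in $M$. By (F2) applied to $M/\T(Y)$, it is a product of $O(n^2)$ elements $xrx^{-1}$. Here $r$ lies in a fixed finite subset of $\T(Y)$, and $x$ is a word of length $O(n^2)$ in $M$. Replacing each letter $s$ of $x$ by $ss'$ does not change $xrx^{-1}$, because $s'$ commutes with $\Mod(Y)$. So $|h|_L=O(n^4)$.

Now let $Y$ be transverse, and work over $\Q$. The projection $A\to H_Y$ is onto, since the orthogonal complement of its image in $H_Y$ is $A\cap H_Y=0$. Let $A_0$ be its kernel. A complement to $A_0$ in $A$ is the graph of a map $\theta:H_Y\to H_Y^\perp$ that reverses the sign of the form. Thus $\theta(H_Y)$ is symplectic, and $A_0$ is orthogonal to $H_Y\oplus\theta(H_Y)$. The homomorphism $\alpha\mapsto\alpha\oplus\theta\alpha\theta^{-1}\oplus\mathrm{id}$ is defined over $\Q$ and its values preserve $A$. It takes a congruence subgroup of $\Sp(H_Y)$ to integer matrices, so $K$ satisfies the hypothesis.
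\end{proof}

\begin{lemma}\label{lem:enlarge}
Let $Z$ be a transverse subsurface of genus $w\ge3$, with $g\ge2w+6$. Let $P_Z$ be the stabilizer of $H_Z$ in $P$. If $L<G$ is finitely generated and $\pi(L)\subset\Sp(H_Z)\cdot P_Z$, then $L\preceq K$.
\end{lemma}

\begin{proof}
We first show that $\T$ is generated by the Torelli groups of finitely many transverse subsurfaces containing $Z$. By change of coordinates, there is a system of subsurfaces $Y'_J$ as above with $Z=Y'_{\{1,\dots,w\}}$. Let $\gamma\in G$ be supported outside $Z$. By (F4), $\T$ is generated by the Torelli groups of the subsurfaces
$$Z_J=\gamma\bigl(Y'_{\{1,\dots,w\}\cup J}\bigr)\supset Z,\qquad J\subset\{w+1,\dots,g\},\quad|J|=3.$$
The projection $A_1$ of $A$ to $H_Z^\perp$ has rank $g$, and $Z_J$ is transverse if and only if $\gamma_*(H_{Y'_J})\cap A_1=0$. Since $H_Z^\perp$ has rank $2g-2w\ge g+6$, some symplectic $6$-plane in $H_Z^\perp\otimes\Q$ meets $A_1$ trivially. So each of these conditions on $\gamma_*$ is nonempty and Zariski open in the symplectic group of $H_Z^\perp\otimes\Q$. This group is irreducible and its integer points are Zariski dense, so one $\gamma$ satisfies all the conditions.

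Applying Lemma~\ref{lem:mirror} to the $Z_J$, we obtain the following.
\begin{equation}\label{eq:conj}
\text{For fixed $s\in\T$, the length $|\varphi s\varphi^{-1}|_K$ is polynomially bounded in $|\varphi|_{\Mod(Z)}$.}
\end{equation}

By hypothesis, each generator of $L$ can be written as $sfk''$ with the following properties: $s\in\T$, $f\in\Mod(Z)$, the element $k''$ is supported outside $Z$, and $k'k''\in K$ for some $k'\in\Mod(Z)$. Consider a word $h=\prod_{j=1}^ns_jf_jk''_j$ lying in $\T$. Put $z_j=f_1k''_1\cdots f_jk''_j$. Then $z_j=\kappa_j\varphi_j$, where
$$\kappa_j=(k'_1k''_1)\cdots(k'_jk''_j)\in K\quad\text{and}\quad\varphi_j=(k'_1\cdots k'_j)^{-1}f_1\cdots f_j\in\Mod(Z)$$
have length $O(n)$ in these groups. With $z_0=1$ we have
$$h=\Bigl(\prod_{j=1}^nz_{j-1}s_jz_{j-1}^{-1}\Bigr)\kappa_n\varphi_n.$$
By \eqref{eq:conj}, each factor in the parentheses has polynomial length in $K$. The formula also shows that $\varphi_n\in K$. For $a\in A$ we then have $(\varphi_n)_*a-a\in A\cap H_Z=0$. Since $A$ projects onto $H_Z$ over $\Q$, it follows that $\varphi_n\in\T(Z)$. By Lemma~\ref{lem:mirror} it too has polynomial length in $K$.
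\end{proof}

The subsurfaces $Y_J$ are not transverse, but the two lemmas together handle them.

\begin{proposition}\label{prop:small}
If $d=|J|\ge3$ and $g\ge4d+6$, then $G_J\preceq K$.
\end{proposition}

\begin{proof}
Put $V=H_J=A_J\oplus B_J$, where $A_J=\langle a_i:i\in J\rangle$ and $B_J=\langle b_i:i\in J\rangle$. Give $\Z^4=\langle e_1,\dots,e_4\rangle$ the symmetric form $\mathrm{diag}(1,1,-1,1)$. Then $V\otimes\Z^4$ is a unimodular symplectic lattice, and
$$A'=(A_J\otimes e_1)\oplus(B_J\otimes e_2)\oplus\bigl(V\otimes(e_3+e_4)\bigr)$$
is a Lagrangian in it. All Lagrangians in $H_J^\perp$ are equivalent. We can therefore identify $H$ with an orthogonal sum $(V\otimes\Z^4)\oplus H''$ in such a way that $H_J=V\otimes e_1$ and $A=A'\oplus A''$ with $A''<H''$.

The vectors $e_1+e_2+e_3$ and $e_4$ are orthonormal. So $V\otimes\langle e_1+e_2+e_3,e_4\rangle$ is the homology $H_Z$ of a subsurface $Z$ of genus $2d$. Modulo $H_Z$, the group $A'$ contains $V\otimes(e_1+e_2)$, $A_J\otimes e_1$ and $B_J\otimes e_2$, and these generate the quotient. Comparing ranks gives $V\otimes\Z^4=H_Z\oplus A'$. In particular $Z$ is transverse.

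Let $H'$ be the orthogonal complement of $H_Z$ in $V\otimes\Z^4$. Then $A'$ is the graph of a map $\theta:H'\to H_Z$. This map reverses the sign of the form, so by unimodularity it is an isomorphism. For $\beta\in\Sp(H')$, the element $\theta\beta\theta^{-1}\oplus\beta\oplus\mathrm{id}$ lies in $P_Z$. Hence
$$\Sp(H_Z)\times\Sp(H')\subset\Sp(H_Z)\cdot P_Z.$$

Let $L<G$ be the preimage of the group of all $(\alpha\otimes1)\oplus\mathrm{id}$ with $\alpha\in\Sp(V)$. It is finitely generated and induces all of $\Sp(V)$ on $H_J$, so $G_J\preceq L$ by Lemma~\ref{lem:mirror}. It preserves $H_Z$ and $H'$ and acts trivially on $H''$, so $L\preceq K$ by Lemma~\ref{lem:enlarge}.
\end{proof}

\subsection{Sequences of polynomial length}

To keep track of polynomial bounds, fix a nonprincipal ultrafilter on the integers $n\ge2$. For a finitely generated $L<G$, let $L^*$ be the group of sequences $(x_n)$ in $L$ with $|x_n|_L\le n^C$ for some $C$. We identify sequences that agree on a set in the ultrafilter. Lengths here are measured in $L$ itself, and $L<L'$ implies $L^*<(L')^*$. Similarly, let $R$ be the ring of classes of integer sequences $(m_n)$ with $\log(2+|m_n|)\le n^C$ for some $C$. We get a homomorphism $\pi:G^*\to\Sp(2g,R)$. Let $T$ be its kernel. Our goal is to prove that $T<K^*$.

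In this subsection $\Gamma$ stands for either $G$ or $K$, and $\Gamma_J$ for $G_J$ or $K_J$ accordingly. Put $\Lambda_J=\pi(\Gamma_J)$, and let $\Lambda_J(R)$ be the corresponding matrix group over $R$. A \emph{pair} is a pair of vectors $(a,b)$ with intersection number $1$. When $\Gamma=K$ we also require that $a$ lie in the span of $A$.

\begin{lemma}[Elimination]\label{lem:elim}
Let $|J|\ge3$.
\begin{enumerate}
\item Each $p\in\Lambda_J$ has a lift of length $O(\log\|p\|)$ in $\Gamma_J$. Hence $\pi(\Gamma_J^*)=\Lambda_J(R)$.
\item Each $p\in\Lambda_J$ is a product of boundedly many matrices in $\Lambda_J$ of norm at most $\|p\|^C$. Each of them either involves only one handle, or involves two handles and lies in $P$.
\item The group $\Lambda_J(R)$ is transitive on pairs in $H_J\otimes R$.
\item Let $|J|=5$. Any two vectors in $H_J\otimes R$ can be moved by an element of $\Lambda_J(R)$ so that, for some $j\in J$, both have zero component in the $j$th handle.
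\end{enumerate}
\end{lemma}

\begin{proof}
For $\Gamma=G$, part 1 is (F3). For $\Gamma=K$, (F3) handles the factor $\GL(|J|,\Z)$. An elementary symmetric matrix with entry $m$ is, up to a bounded error, the commutator of a bounded symmetric matrix with an elementary matrix of $\GL(|J|,\Z)$ with entry at most $|m|$ in size. So it has length $O(\log(2+|m|))$. This proves part 1.

By B\'ezout's identity, any $(m,m')\in\Z^2$ is taken to $(\gcd(m,m'),0)$ by a matrix in $\SL(2,\Z)$ of comparable size. Let $(a,b)$ be a pair in $H_J$ and let $i\in J$. If $\Gamma=G$, use one such matrix in each handle to move $a$ into $A$. Next use such matrices inside $\GL(|J|,\Z)$ to move $a$ to $a_i$. Then use elementary matrices and elementary symmetric matrices fixing $a_i$ to move $b$ to $b_i$. The number of steps is bounded, and each increases the entries at most polynomially. This gives part 3. Applying it to $(pa_i,pb_i)$ for one handle after another, until only one handle remains, gives part 2.

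For part 4, use $\GL(5,\Z)$ in the same way to make the $b$-coordinates of both vectors vanish in three handles. Then use $\GL(3,\Z)$ on these three to make the $a$-coordinates of both vanish in one of them.
\end{proof}

For $S\subset\{1,\dots,g\}$ with $|S|\ge5$, let $\Gamma_S^\loc<\Gamma_S^*$ be the subgroup generated by the $\Gamma_J^*$ with $J\subset S$ and $|J|=5$. We omit $S$ when it is $\{1,\dots,g\}$. By Lemma~\ref{lem:elim} we have $\pi(\Gamma_S^\loc)=\Lambda_S(R)$. Each element of $\Gamma^\loc$ involves a number of factors independent of $n$. The next lemma shows that it suffices to study such elements.

\begin{lemma}\label{lem:saturate}
Let $\varphi\in G^*$. If $\varphi(\Gamma^\loc\cap T)\varphi^{-1}<K^*$, then $\varphi(\Gamma^*\cap T)\varphi^{-1}<K^*$.
\end{lemma}

\begin{proof}
By (F4) and Lemma~\ref{lem:elim}, we can choose generators of $\Gamma$ lying in the groups $\Gamma_J$ with $|J|=5$. Also, each $p\in\pi(\Gamma)$ has a lift $\rho(p)$ that is a product of boundedly many elements of these groups, each of length $O(\log\|p\|)$ in its group. Take $\rho(1)=1$.

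Let $(h_n)\in\Gamma^*\cap T$. We may assume $h_n\in\T$ for all $n$. Write $h_n=s_{n,1}\cdots s_{n,\ell_n}$ in the generators of $\Gamma$, with $1\le\ell_n\le n^C$. Let $p_{n,j}$ be the matrix of the $j$th prefix, so that $\log\|p_{n,j}\|=O(\ell_n)$. Then $h_n$ is the product of the elements
$$t_{n,j}=\rho(p_{n,j-1})\,s_{n,j}\,\rho(p_{n,j})^{-1}\in\T.$$
Choose $j(n)$ to maximize $|\varphi_nt_{n,j}\varphi_n^{-1}|_K$. The sequence $(t_{n,j(n)})$ lies in $\Gamma^\loc\cap T$, because the list of sets $J$ used in its factorization is constant on a set in the ultrafilter. By hypothesis the maximum is polynomially bounded on a set in the ultrafilter. The same then holds for $|\varphi_nh_n\varphi_n^{-1}|_K$, which is at most $\ell_n$ times as large.
\end{proof}

The following argument is in the spirit of proofs of stability for $K_2$, such as \cite{vdK}.

\begin{lemma}[Generating the stabilizer of a pair]\label{lem:stab}
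Let $i\in J_0\subset S$ with $|J_0|=3$ and $|S|\ge5$. Let $\Delta$ be the group generated by all elements that fix $a_i$ and $b_i$ and lie in some $\Gamma_J^*$ with $J_0\subset J\subset S$ and $|J|\le33$. Then every element of $\Gamma_S^\loc$ that fixes $a_i$ and $b_i$ lies in $\Delta$.
\end{lemma}

\begin{proof}
Let $X$ be the set of pairs in $H_S\otimes R$, and put $x_0=(a_i,b_i)$. For $x\in X$, let $\supp(x)$ be the set of handles in which at least one of its two vectors has a nonzero component. Put $X_r=\{x:|\supp(x)|\le r\}$. A \emph{move} is an element of some $\Gamma_J^*$ with $J\subset S$ and $|J|=5$. By induction on $r\ge25$, we construct a map $\sigma:X_r\to\Gamma_S^*/\Delta$ with $\sigma(x_0)=\Delta$ and
\begin{equation}\label{eq:sigma}
\sigma(hx)=h\sigma(x)\quad\text{whenever $h$ is a move and }x,hx\in X_r.
\end{equation}
For large $r$ we have $X_r=X$, so $\sigma$ is $\Gamma_S^\loc$-equivariant, and the lemma follows.

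For $x\in X_{25}$, use Lemma~\ref{lem:elim} to choose $f_x\in\Gamma^*_{J_0\cup\supp(x)}$ with $f_xx_0=x$. Put $\sigma(x)=f_x\Delta$. Then $\sigma(x_0)=\Delta$. Let $h\in\Gamma_J^*$ be a move with $x,hx\in X_{25}$. The element $f_{hx}^{-1}hf_x$ fixes $x_0$ and lies in $\Gamma^*_{J_0\cup J\cup\supp(x)}$. This index set has at most $3+5+25=33$ elements, so \eqref{eq:sigma} holds.

Now let $r\ge26$, and suppose that $\sigma$ has been defined on $X_{r-1}$. Let $|\supp(x)|=r$. A \emph{block} for $x$ is a set of five cyclically consecutive elements of $\supp(x)$. A \emph{reducing move} for $x$ is an element $f\in\Gamma_J^*$, with $J$ a block, such that $fx\in X_{r-1}$. By Lemma~\ref{lem:elim}, every block carries a reducing move. Choose one and define
$$\sigma(x)=f^{-1}\sigma(fx).$$

This does not depend on the choice. If $f$ and $f'$ are reducing moves on disjoint blocks, then they commute, and $fx$, $f'x$ and $ff'x$ all lie in $X_{r-1}$. By induction,
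$$f^{-1}\sigma(fx)=(ff')^{-1}\sigma(ff'x)=(f')^{-1}\sigma(f'x).$$
Two blocks that meet cover at most nine consecutive elements of $\supp(x)$, so both can be compared with a third block disjoint from them.

It remains to check \eqref{eq:sigma} for a move $h\in\Gamma_J^*$. By induction, and by replacing $(x,h)$ with $(hx,h^{-1})$ if necessary, we may assume $|\supp(x)|=r$. The five arcs complementary to $J$ contain at least $21$ elements of $\supp(x)$, so one of them contains a block. Let $f$ be a reducing move on this block. It commutes with $h$. The pairs $x$ and $hx$ have the same components in this arc, so $fhx\in X_{r-1}$. We have $\sigma(hx)=f^{-1}\sigma(fhx)$, by definition if $|\supp(hx)|=r$ and by induction otherwise. Therefore
$$\sigma(hx)=f^{-1}\sigma(hfx)=f^{-1}h\sigma(fx)=h\sigma(x).\qedhere$$
\end{proof}

\subsection{The polynomial upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:lagrangian}]
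Put $D=K^*\cap T$. Since $g\ge138=4\cdot33+6$, Proposition~\ref{prop:small} gives
\begin{equation}\label{eq:small}
G_J^*\cap T<D\qquad\text{for }3\le|J|\le33.
\end{equation}
For such $J$, part 1 of Lemma~\ref{lem:elim} then shows that every element of $G_J^*$ preserving $A\otimes R$ lies in $K^*$.

\medskip
\emph{Step 1. If $3\le|J|\le33$, then $G_J^*$ normalizes $D$.}

By Lemma~\ref{lem:elim}, the group $G_J^*$ is generated by three kinds of elements: those of $K_J^*$, those of $G_J^*\cap T$, and elements $f\in G_{J_0}^*$, where $J_0\subset J$ has three elements and $\pi(f)$ involves a single handle $i\in J_0$. The first two kinds lie in $K^*$, which normalizes $D$.

Let $f$ be of the third kind, and let $k\in K^\loc\cap T$. By Lemma~\ref{lem:stab} with $\Gamma=K$, the element $k$ is a product of elements $k'\in K_{J'}^*$ fixing $a_i$ and $b_i$, with $J_0\subset J'$ and $|J'|\le33$. The matrices $\pi(k')$ and $\pi(f)$ commute. So $fk'f^{-1}\in G_{J'}^*$ preserves $A\otimes R$, and hence lies in $K^*$. Thus $f(K^\loc\cap T)f^{-1}<K^*$. Lemma~\ref{lem:saturate} gives $fDf^{-1}<D$, and the same applies to $f^{-1}$.

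\medskip
\emph{Step 2. For all $S$ with $|S|\ge5$ we have $G_S^\loc\cap T<D$.}

We induct on $|S|$. For $|S|\le33$ this follows from \eqref{eq:small}. Let $|S|>33$, choose $i\in S$, and let $t\in G_S^\loc\cap T$. By Lemma~\ref{lem:stab} with $\Gamma=G$, we can write $t=t_1\cdots t_m$, where $t_j\in G_{J_j}^*$ fixes $a_i$ and $b_i$ and $i\in J_j\subset S$. Enlarging $J_j$, we may assume $|J_j|=33$.

The matrix $\pi(t_j)$ involves only the handles in $J_j\setminus\{i\}$. So it equals $\pi(u_j)$ for some $u_j\in G^\loc_{J_j\setminus\{i\}}$. By \eqref{eq:small} we have $t_j\in Du_j$. By Step~1 each $u_j$ normalizes $D$, so $t\in Du_1\cdots u_m$. Finally $u_1\cdots u_m$ lies in $G^\loc_{S\setminus\{i\}}\cap T$, which is contained in $D$ by induction.

\medskip
\emph{Step 3. Conclusion.}

By Step~2 and Lemma~\ref{lem:saturate}, with $\Gamma=G$ and $\varphi=1$, we have $T<K^*$. By part 1 of Lemma~\ref{lem:elim}, every element of $G^*$ preserving $A\otimes R$ therefore lies in $K^*$. This holds for every nonprincipal ultrafilter.

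Suppose that the distortion of $K$ is not polynomially bounded. Then there are $h_n\in K$ with $|h_n|_G\le n$ such that $\log|h_n|_K/\log n\to\infty$ along some infinite set of indices. Choose a nonprincipal ultrafilter containing this set. Then $(h_n)\in G^*$ preserves $A\otimes R$ but does not lie in $K^*$, a contradiction.
\end{proof}

\begin{remark}\label{rem:three}
The theorem fails in $\Mod_{3,1}$, by the method of \cite{BFP}. Morita \cite{Morita} extended the surjective Johnson homomorphism $\tau:\T\to\wedge^3H$ to a crossed homomorphism $G\to\frac12\wedge^3H$. For $g=3$ the group $K$ acts on $\wedge^3(H/A)\cong\Z$ by signs. So the projection of the crossed homomorphism to $\frac12\wedge^3(H/A)$ has size $O(|h|_K)$ at $h\in K$. If $\tau(s)=b_1\wedge b_2\wedge b_3$, then its value at $f_0^nsf_0^{-n}$ grows like $\lambda^{3n}$.
\end{remark}

\end{document}
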